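# A short proof of the Isozaki–Korotyaev trace formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isozaki and Korotyaev obtained a high-energy expansion of the modified Fredholm determinant of $-\Delta+V$ in $\mathbb R^3$, and five trace formulas, for potentials with only two derivatives. We give a short proof under the same hypotheses. One computation treats every term of the perturbation series. The sharp high-energy resolvent estimate can then be replaced by an elementary consequence of the spectral theorem. All five formulas follow from Cauchy's theorem in a quadrant.

## 1. Introduction

### The theorem

Let $H=-\Delta+V$ in $L^2(\mathbb R^3)$. For $\operatorname{Im}k\ge0$, let $Q(k)$ be the operator with kernel
$$
|V(x)|^{1/2}\,\frac{e^{ik|x-y|}}{4\pi|x-y|}\,|V(y)|^{1/2}\operatorname{sgn}V(y).
$$
We assume the condition of [IK].

**(C)** The potential $V$ is real and $C^2$, the operator $I+Q(0)$ is invertible, and for some $C_0,\epsilon>0$,
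$$
\sum_{|a|\le2}|\partial^aV(x)|\le W(x):=C_0(1+|x|)^{-3-\epsilon}.
$$

Since $W\in L^1\cap L^\infty$, the kernel
$$
K(x,y)=\frac{W(x)^{1/2}W(y)^{1/2}}{4\pi|x-y|}
$$
is Hilbert–Schmidt, and $\|Q(k)\|_{HS}\le\|K\|_{HS}$. Let $-\kappa_1^2\le\dots\le-\kappa_N^2$, with $\kappa_j>0$, be the negative eigenvalues of $H$, counted with multiplicity. Put
$$
D(k)={\det}_2(I+Q(k)),\qquad B(k)=\prod_{j=1}^N\frac{k-i\kappa_j}{k+i\kappa_j},\qquad D_B=D/B,
$$
where $\det_2(I+A)=\det[(I+A)e^{-A}]$. Logarithms are taken on the closed upper half-plane, cut along $[0,i\kappa_1]$ if $N>0$, and are normalized to vanish at infinity. We write $\arg D=\operatorname{Im}\log D$.

Let $S(t)$ be the scattering matrix at energy $t^2$. The scattering phase $\phi_{sc}$ is the continuous function on $(0,\infty)$ with $\det S(t)=e^{-2i\phi_{sc}(t)}$ and $\phi_{sc}(+0)=-\pi N$. Finally, set
$$
\alpha_{-1}=\frac1{4\pi}\int V,\qquad \alpha_0=\frac1{16\pi}\int V^2,\qquad \alpha_1=\frac1{192\pi}\int\big(|\nabla V|^2+2V^3\big),
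$$
$$
\beta_m=\frac2{m+1}\sum_j\kappa_j^{m+1},\qquad \gamma_{-1}=\alpha_{-1}+2\sum_j\kappa_j^{-1},\qquad\gamma_0=\alpha_0-\beta_0,\qquad\gamma_1=\alpha_1+\beta_2 .
$$

**Theorem.** *Assume* (C).

*(1) As $|k|\to\infty$, uniformly in $0\le\arg k\le\pi$,*
$$
-i\log D(k)=-\frac{\alpha_0}k-\frac{\alpha_1}{k^3}+o(|k|^{-4}),\qquad
-i\log D_B(k)=-\frac{\gamma_0}k-\frac{\gamma_1}{k^3}+o(|k|^{-4}).
$$

*(2) The following identities hold, with absolutely convergent integrals:*
$$
\frac1\pi\int_{\mathbb R}t\Big[\arg D(t)+\frac{\alpha_0}t\Big]dt=\beta_1,\tag{T1}
$$
$$
\frac1\pi\int_{\mathbb R}t^3\Big[\arg D(t)+\frac{\alpha_0}t+\frac{\alpha_1}{t^3}\Big]dt=-\beta_3,\tag{T2}
$$
$$
\frac1\pi\int_{\mathbb R}\log|D(t)|\,dt=-\gamma_0,\tag{T3}
$$
$$
\frac1\pi\int_{\mathbb R}t^2\log|D(t)|\,dt=-\gamma_1,\tag{T4}
$$
$$
\frac1\pi\int_{\mathbb R}\frac{\log|D(t)|-\log|D(0)|}{t^2}\,dt+\phi_{sc}'(+0)=\gamma_{-1}.\tag{T5}
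$$

This is Theorem 1.1 of [IK], with $o(|k|^{-4})$ in place of $O(|k|^{-4})$ and with three misprinted constants corrected.

- The definitions of $\alpha_0$ and $\alpha_1$ in [IK] have $(4\pi)^2$ and $(4\pi)^3$ in place of $4^2\pi$ and $4^3\pi$. Our values agree with the coefficients in [IK, Lemma 4.1] and in [K].
- The definition in [IK] gives $\gamma_{-1}=\alpha_{-1}-2\sum\kappa_j^{-1}$. The correct combination, with a plus sign, is the one that appears at the end of their proof.

### Earlier proofs

Formulas (T1) and (T2) go back to Buslaev [B]. He and Colin de Verdière [CV] treated Schwartz potentials. Yafaev [Y] obtained complete expansions and trace identities of integer and half-integer order. He uses a high-energy expansion of the scattering matrix, under stronger smoothness and decay assumptions. The later paper [K] quotes the expansion, also under stronger assumptions.

The only proof I know under (C) is that of [IK]. It expands $\log D$ in the traces $\operatorname{Tr}Q^n$ and treats them in groups.

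- The cases $n=2$ and $n=3$ are separate calculations. The second needs the value of a singular integral over $S^2\times S^2\times(0,\pi/2)$.
- The cases $n=4,5$ are stated to be similar.
- For $n\ge6$, the proof imports the sharp estimate $\|Q(k)\|=O(|k|^{-1})$ from Ginibre and Moulin [GM].

The trace formulas are then deduced using Blaschke factorization, moment and Hilbert transform identities, and boundary regularity of the derivative of the perturbed resolvent.

### What is new

1. **No high-energy estimate is imported.** Lemma 2 treats all the traces at once, so any power decay of $\|Q(k)\|$ suffices. Lemma 1 proves such decay in a few lines.
2. **The singular angular integral disappears.** We use the perimeter of a polygon as the radial variable. The phase is then independent of the angular variables, and the constants come from $\int(1+|\xi|^2)^{-n}d\xi$.
3. **One contour identity gives (T1)–(T5).** It uses no Blaschke factorization, Hilbert transform or derivative of the perturbed resolvent.
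4. **The remainder is better.** This gives absolute convergence in (T2), which a remainder $O(t^{-4})$ alone does not.

Several ideas have precedents. Radial integration by parts is used for $n=2,3$ in [IK]. Formula (4) below is a stationary counterpart of Smith's formula for the wave trace of a compactly supported potential [Sm, Theorem 9.1]. Smith also shows that $m$ derivatives of $V$ give $2m$ derivatives in time. His bounds on the summed series grow exponentially in time, so they do not give the expansion for real $k$. Deriving trace identities by contour integration goes back to Buslaev and Faddeev [BF].

### Standard facts used

**(F1)** ([Si, Chapter 9].) On Hilbert–Schmidt operators, $A\mapsto\det_2(I+A)$ is analytic, and it is Lipschitz on bounded sets. It vanishes exactly when $I+A$ is not invertible. For $\|A\|<1$ it equals $\exp\sum_{n\ge2}(-1)^{n+1}n^{-1}\operatorname{Tr}A^n$. If $A-A'$ is trace class and $I+A'$ is invertible, then
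$$
\det\big[(I+A)(I+A')^{-1}\big]=\frac{\det_2(I+A)}{\det_2(I+A')}\,e^{\operatorname{Tr}(A-A')}.
$$

**(F2)** ([N], [Y, §3].) The number $N$ is finite. The function $D$ is analytic for $\operatorname{Im}k>0$ and continuous for $\operatorname{Im}k\ge0$. Its zeros in the open half-plane are the $i\kappa_j$, with multiplicity, and it has no real zeros $k\neq0$. By (C), also $D(0)\ne0$.

To express (T5) through $\phi_{sc}$, we use Newton's classical relation [N]:
$$
\phi_{sc}(t)=\alpha_{-1}t+\arg D(t),\qquad t>0.\tag{1}
$$
The appendix recalls its short derivation.

Below, constants $C$ may depend on $V$ and $n$.

## 2. Two lemmas

**Lemma 1.** *For $\operatorname{Im}k\ge0$ and $k\neq0$, we have $\|Q(k)\|\le C|k|^{-1/2}$.*

*Proof.* Let $z=k+i\eta$ with $\eta>0$. Since $|e^{ikr}-e^{izr}|\le\eta r$ for $r\ge0$, the formula for the kernel gives
$$
\|Q(k)-Q(z)\|_{HS}\le\frac{\eta}{4\pi}\|V\|_{L^1}.
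$$
For real $\rho$, both numbers $|\rho\pm z|$ are at least $\eta$, and the larger is at least $|z|\ge|k|$. Hence $\|(-\Delta-z^2)^{-1}\|\le(\eta|k|)^{-1}$, and
$$
\|Q(k)\|\le\frac{\eta}{4\pi}\|V\|_{L^1}+\frac{\|V\|_{L^\infty}}{\eta|k|}.
$$
Take $\eta=|k|^{-1/2}$. ∎

**Lemma 2.** *For each $n\ge2$ there is an even function $w_n\in C^4(\mathbb R)$ such that*
$$
\operatorname{Tr}Q(k)^n=\int_0^\infty e^{iks}w_n(s)\,ds,\qquad\operatorname{Im}k\ge0.\tag{2}
$$
*The functions $w_n,w_n',\dots,w_n^{(4)}$ are integrable and tend to $0$ at infinity. As $s\to0$,*
$$
w_2(s)=\frac1{8\pi}\int V^2-\frac{s^2}{192\pi}\int|\nabla V|^2+O(s^4),\qquad
w_3(s)=\frac{s^2}{64\pi}\int V^3+O(s^4),
$$
*and $w_n(s)=O(s^4)$ for $n\ge4$.*

*Proof.* **Representation.** Regard $u=(u_2,\dots,u_n)\in\mathbb R^{3n-3}$ as a closed polygon with $u_1=u_{n+1}=0$. Put
$$
L(u)=\sum_{j=1}^n|u_{j+1}-u_j|,\qquad P(u)=\prod_{j=1}^n4\pi|u_{j+1}-u_j|,\qquad F_V(u)=\int_{\mathbb R^3}\prod_{j=1}^nV(x+u_j)\,dx .
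$$
Define $F_W$ in the same way. Multiplying the Hilbert–Schmidt kernels gives
$$
\operatorname{Tr}Q(k)^n=\int e^{ikL(u)}F_V(u)\frac{du}{P(u)},\qquad \int F_W(u)\frac{du}{P(u)}=\operatorname{Tr}K^n<\infty.\tag{3}
$$
The second formula justifies the use of Fubini's theorem in the first.

The perimeter $L$ is a norm on $\mathbb R^{3n-3}$, and $P$ is homogeneous of degree $n$. In the polar coordinates $u=s\theta$, $L(\theta)=1$, we therefore have
$$
\frac{du}{P(u)}=s^{2n-4}\,ds\,d\sigma_n(\theta).
$$
The positive measure $\sigma_n$ is invariant under $O(3)$, and in particular under $\theta\mapsto-\theta$. Thus (2) holds with the even function
$$
w_n(s)=s^{2n-4}\int F_V(s\theta)\,d\sigma_n(\theta).\tag{4}
$$

To find the total mass $|\sigma_n|$, integrate $e^{-L}$. The function $G(x)=e^{-|x|}/(4\pi|x|)$ has Fourier transform $(1+|\xi|^2)^{-1}$, so
$$
(2n-4)!\,|\sigma_n|=\int e^{-L(u)}\frac{du}{P(u)}=G^{*n}(0)=\frac1{2\pi^2}\int_0^\infty\frac{\rho^2\,d\rho}{(1+\rho^2)^n}.
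$$
Hence every $\sigma_n$ is finite, and $|\sigma_2|=1/(8\pi)$, $|\sigma_3|=1/(64\pi)$.

**Four derivatives.** Fix $\theta$, and note that $|\theta_j-\theta_l|\le\frac12$ for all $j,l$. By a *term of order $p$* we mean a function
$$
s\mapsto\int\prod_{j=1}^n(\partial^{a_j}V)(x+s\theta_j)\,dx,\qquad |a_j|\le2,\quad\sum_j|a_j|=p.
$$
Every term is continuous, and its modulus is at most $F_W(s\theta)$.

If $p\le3$, there is an index $l$ such that $|a_j|\le1$ for all $j\ne l$. Substitute $x\mapsto x-s\theta_l$. The $l$-th factor is now an integrable function independent of $s$. The other factors are bounded and $C^1$, with bounded derivatives. So we may differentiate under the integral. The derivative is a linear combination of terms of order $p+1$, whose coefficients are components of the vectors $\theta_j-\theta_l$.

By induction, $F_V(s\theta)$ is $C^4$ in $s$, and uniformly in $\theta$,
$$
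|\partial_s^pF_V(s\theta)|\le CF_W(s\theta),\qquad0\le p\le4.\tag{5}
$$
Since $F_W$ is bounded and $\sigma_n$ is finite, $w_n\in C^4(\mathbb R)$.

**Decay.** By (3), the function $M(s)=s^{2n-4}\int F_W(s\theta)\,d\sigma_n$ belongs to $L^1(0,\infty)$. We have $W(x)\le CW(x+y)$ for $|y|\le1$. Hence $F_W(s\theta)\le CF_W(s'\theta)$ whenever $s+1\le s'\le s+2$. By (5) and the Leibniz rule, for $s\ge0$ and $p\le4$,
$$
|w_n^{(p)}(s)|\le C(1+s)^{2n-4}\int F_W(s\theta)\,d\sigma_n\le C\int_{s+1}^{s+2}M(s')\,ds'.
$$
The right side is integrable in $s$ and tends to $0$.

**Behaviour at zero.** The integral in (4) is an even $C^4$ function of $s$, equal to $|\sigma_n|\int V^n$ at $s=0$. This gives the claims for $n\ge3$, and the constant term of $w_2$.

For $n=2$, the vertex $\theta_2$ is uniformly distributed on the sphere of radius $\frac12$. Therefore
$$
\partial_s^2F_V(s\theta)\big|_{s=0}=-\int(\theta_2\cdot\nabla V)^2
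$$
has mean $-\frac1{12}\int|\nabla V|^2$. Multiplying by $|\sigma_2|/2$ gives the coefficient of $s^2$ in $w_2$. ∎

## 3. Proof of part (1)

By Lemma 1, $\|Q(k)\|\le\frac12$ for large $|k|$. The series in (F1) then converges, and
$$
\sum_{n\ge12}|\operatorname{Tr}Q(k)^n|\le\|K\|_{HS}^2\sum_{n\ge12}\|Q(k)\|^{n-2}=O(|k|^{-5}).
$$
By Lemma 2, the sum of the series is
$$
\int_0^\infty e^{iks}w(s)\,ds+O(|k|^{-5}),\qquad w=\sum_{n=2}^{11}\frac{(-1)^{n+1}}n\,w_n,
$$
and
$$
w(0)=-\alpha_0,\qquad w''(0)=\alpha_1,\qquad w'(0)=w'''(0)=0.
$$
Integrate by parts four times. The result tends to $0$ at infinity, so the series is the normalized branch of $\log D$, and
$$
\log D(k)=-\frac{i\alpha_0}k-\frac{i\alpha_1}{k^3}+\frac{h(k)}{k^4}+O(|k|^{-5}),\qquad h(k)=\int_0^\infty e^{iks}w^{(4)}(s)\,ds.\tag{6}
$$

Since $w^{(4)}\in L^1$, we have $h(k)\to0$ as $|k|\to\infty$, uniformly in the closed half-plane. This is the Riemann–Lebesgue lemma: approximate $w^{(4)}$ in $L^1$ by functions in $C_c^1(0,\infty)$, whose transforms are $O(1/|k|)$.

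This proves the expansion of $\log D$. The expansion of $\log D_B$ follows from
$$
i\log B(k)=2\sum_j\arctan\frac{\kappa_j}k=\frac{\beta_0}k-\frac{\beta_2}{k^3}+O(|k|^{-5}).\qquad∎
$$

## 4. Proof of part (2)

The kernels of $Q(k)$ and $Q(-\bar k)$ are complex conjugates. So on the real line $\log|D|$ is even and $\arg D$ is odd, and all five integrands are even.

We work in the first quadrant. Let $\ell$ be $\log D$ there. By (F2), it extends continuously to the boundary, except for logarithmic singularities at the points $i\kappa_j$.

**The imaginary axis.** Here $D$ is real. Thus $\operatorname{Im}\ell(i\tau)$ is constant between zeros, and it vanishes for large $\tau$. Passing down the right side of a zero of order $q$ lowers the argument by $q\pi$. Therefore, for $\tau\ge0$ different from the $\kappa_j$,
$$
\operatorname{Im}\ell(i\tau)=-\pi\nu(\tau),\qquad\nu(\tau):=\#\{j:\kappa_j>\tau\}.\tag{7}
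$$
Directly from the definition of $\nu$,
$$
2\int_0^\infty\tau^m\nu(\tau)\,d\tau=\beta_m\quad(m\ge0),\qquad2\int_0^\infty\frac{N-\nu(\tau)}{\tau^2}\,d\tau=2\sum_j\kappa_j^{-1}.\tag{8}
$$

**Convergence at zero.** The integrands in (T1)–(T4) are bounded near $0$. For (T5), fix $0<\delta<\min(1,\epsilon/2)$. We have
$$
|e^{iz}-1-iz|\le2|z|^{1+\delta}\quad(\operatorname{Im}z\ge0),\qquad\iint W(x)W(y)|x-y|^{2\delta}\,dx\,dy<\infty.
$$
Hence $Q(k)=Q(0)+kQ_1+O(|k|^{1+\delta})$ in Hilbert–Schmidt norm, where $Q_1$ has rank at most one. By (F1), $D(k)$ differs from the entire function $\det_2(I+Q(0)+kQ_1)$ by $O(|k|^{1+\delta})$. Since $D(0)\ne0$,
$$
\ell(k)=\ell(0)+ick+O(|k|^{1+\delta})\tag{9}
$$
for some constant $c$.

By (7), $\ell(i\tau)-\ell(0)$ is real for small $\tau$, so $c$ is real. Thus the integrand in (T5) is $O(|t|^{\delta-1})$. Also, by (1),
$$
c=(\arg D)'(+0)=\phi_{sc}'(+0)-\alpha_{-1}.
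$$

**Convergence at infinity.** Put
$$
\ell_1(k)=\ell(k)+\frac{i\alpha_0}k,\qquad\ell_2(k)=\ell_1(k)+\frac{i\alpha_1}{k^3}.
$$
The function $w^{(4)}$ is bounded and integrable, so $h\in L^2(\mathbb R)$ by Plancherel's theorem. By (6) and the Cauchy–Schwarz inequality,
$$
t^3\ell_2(t)=h(t)/t+O(t^{-2})
$$
is integrable on $(1,\infty)$. Hence all five integrals converge absolutely.

**The contour.** Let $f$ be one of the functions in the table below, and put
$$
A_\infty=\lim_{k\to\infty}kf(k),\qquad A_0=\lim_{k\to0}kf(k).
$$
By (6) and (9), these limits exist uniformly in $\arg k$. In each row, $\operatorname{Re}f(t)$ for $t>0$ is the integrand of the indicated formula. The last column comes from (7), because $\ell$, $\ell_1$ and $\ell_2$ have the same imaginary part on the imaginary axis.

| Formula | $f(k)$ | $A_\infty$ | $A_0$ | $-\pi^{-1}\operatorname{Im}f(i\tau)$ |
|---|---|---|---|---|
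| (T1) | $-ik\,\ell_1(k)$ | $0$ | $0$ | $\tau\,\nu(\tau)$ |
| (T2) | $-ik^3\ell_2(k)$ | $0$ | $0$ | $-\tau^3\nu(\tau)$ |
| (T3) | $\ell(k)$ | $-i\alpha_0$ | $0$ | $\nu(\tau)$ |
| (T4) | $k^2\ell_1(k)$ | $-i\alpha_1$ | $0$ | $-\tau^2\nu(\tau)$ |
| (T5) | $(\ell(k)-\ell(0))/k^2$ | $0$ | $ic$ | $(N-\nu(\tau))/\tau^2$ |

Apply Cauchy's theorem to $f$ on the part of the quadrant where $r<|k|<R$. Small indentations at the points $i\kappa_j$ contribute nothing in the limit, since the singularities are logarithmic. As $r\to0$ and $R\to\infty$, we get
$$
\int_r^Rf(t)\,dt-i\int_r^Rf(i\tau)\,d\tau+\frac{i\pi}2(A_\infty-A_0)\longrightarrow0.
$$
Taking real parts gives
$$
\frac2\pi\int_0^\infty\operatorname{Re}f(t)\,dt=\operatorname{Im}(A_\infty-A_0)-\frac2\pi\int_0^\infty\operatorname{Im}f(i\tau)\,d\tau.
$$
By (8), the right sides for the five rows are
$$
\beta_1,\qquad-\beta_3,\qquad-\alpha_0+\beta_0,\qquad-\alpha_1-\beta_2,\qquad-c+2\sum_j\kappa_j^{-1}.
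$$
The last three equal $-\gamma_0$, $-\gamma_1$ and $\gamma_{-1}-\phi_{sc}'(+0)$. This proves (T1)–(T5). ∎

## Appendix: Newton's relation (1)

Fix $t>0$, and put $J=\operatorname{sgn}V$ and $\mu=it/(8\pi^2)$. Define a Hilbert–Schmidt operator $\Gamma:L^2(\mathbb R^3)\to L^2(S^2)$ by
$$
(\Gamma g)(\omega)=\int e^{-it\omega\cdot x}|V(x)|^{1/2}g(x)\,dx.
$$
The standard stationary formula for the scattering matrix [Y, §3], in factorized form, is
$$
S(t)=I-\mu\,\Gamma J(I+Q(t))^{-1}\Gamma^*.
$$
Since $\int_{S^2}e^{it\omega\cdot x}d\omega=4\pi\sin(t|x|)/(t|x|)$, we have $Q(t)-Q(-t)=\mu\,\Gamma^*\Gamma J$. This operator is trace class, with trace $2it\alpha_{-1}$. Using $\det(I+XY)=\det(I+YX)$ and (F1), we obtain
$$
\det S(t)=\det\big[(I+Q(-t))(I+Q(t))^{-1}\big]=\frac{D(-t)}{D(t)}\,e^{-2it\alpha_{-1}}=e^{-2i(\alpha_{-1}t+\arg D(t))}.
$$
The function $\alpha_{-1}t+\arg D(t)$ is continuous on $(0,\infty)$. By (7), it tends to $-\pi N$ as $t\downarrow0$. It therefore equals $\phi_{sc}(t)$.
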